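\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\scF}{\mathcal F}
\newcommand{\scG}{\mathcal G}
\newcommand{\veps}{\varepsilon}
\newcommand{\BMO}{{\rm BMO}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{Remark}{\begin{remark}\rm}{\end{remark}}

\title{Non-degenerate FBSDEs with path-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider FBSDEs
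$$
dX_t = b(t,X,Y_t,Z_t)dt + \sigma(t,X,Y_t)dW_t, \quad
dY_t = -f(t,X,Y_t,Z_t)dt + Z_t dW_t, \quad Y_T = g(X)
$$
with uniformly elliptic $\sigma$ and coefficients that are Lipschitz functionals of the path of $X$.
In the Markovian case a theorem of Delarue gives a unique solution on every time interval.
We show that this does not extend to path-dependent coefficients, and we locate the obstruction.
If $\sigma\sigma^T$ does not depend on $y$, existence and uniqueness hold in all dimensions.
If $\sigma$ is a smooth function of $y$ alone and $\sigma\sigma^T$ is not constant, there is a
terminal functional with bounded derivatives of all orders for which the equation has a continuum
of solutions. Existence can fail as well: we construct an equation with bounded Lipschitz data
that has a weak solution but none adapted to the driving Brownian motion.
\end{abstract}

\section{Introduction}

This paper is about the forward-backward stochastic differential equation
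\begin{equation}\label{fbsde}
\begin{aligned}
X_t &= \int_0^t b(s,X,Y_s,Z_s)ds + \int_0^t \sigma(s,X,Y_s)dW_s,\\
Y_t &= g(X) + \int_t^T f(s,X,Y_s,Z_s)ds - \int_t^T Z_s dW_s,
\end{aligned}
\end{equation}
in which $X$ and the Brownian motion $W$ are $n$-dimensional, $Y$ is $d$-dimensional, and the
coefficients may depend on the past of $X$. Lipschitz continuity alone gives a solution only for
small $T$; see Antonelli (1993). On long intervals one can use monotonicity, as in Hu and Peng (1995),
weak coupling, as in Pardoux and Tang (1999), or non-degeneracy of the noise. The last approach
needs no condition on the sign or the size of the coupling. It started with the four step scheme of
Ma et al. (1994) and led to the theorem of Delarue (2002): a Markovian FBSDE with Lipschitz
coefficients that are bounded in $x$ and with continuous, uniformly elliptic $\sigma$ is uniquely
solvable for every $T$. Cheridito and Nam (2015) combined this theorem with a change of measure to
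solve multidimensional BSDEs with quadratic drivers $F+zG$.

Delarue's theorem rests on regularity estimates for quasilinear parabolic systems, and its
applications inherit the Markovian assumption. Outside of that setting, Zhang (2006),
Ma et al. (2015) and, for path-dependent coefficients, Hu et al. (2022) obtain global solutions
under structural conditions that control the Lipschitz constant of the decoupling field.
Nam (2019) approaches path-dependent versions of the BSDEs of Cheridito and Nam by iterating local
solutions of FBSDEs. To our knowledge, it has not been known whether non-degeneracy by itself makes
\eqref{fbsde} well-posed. We show that the answer depends on whether $Y$ influences the covariance
of $X$.

In Section \ref{sec:pos} we prove existence and uniqueness if $\sigma\sigma^T$ does not depend on
$y$. We use the change of measure of Cheridito and Nam (2015) and the maximal interval of
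Fromm and Imkeller (2013). As in Xing and \v{Z}itkovi\'c (2018), continuity of the decoupling field
makes the BMO-norm of $Z$ small on short intervals. The continuity is obtained without PDE
estimates. The closest earlier work is Nam (2019), and we do not claim the case of constant
$\sigma$ as new.

The main results are the negative ones. In Section \ref{sec:many} we show that uniqueness fails
for \emph{every} smooth $\sigma=\sigma(y)$ with non-constant $\sigma\sigma^T$, even if $b=f=0$ and
$g$ is infinitely differentiable. So for such diffusion matrices, Delarue's theorem extends to
path-dependent data if and only if $\sigma\sigma^T$ is constant. In Section \ref{sec:none} we show
that every sufficiently small uniformly continuous functional occurs as the value of $Y$ at an
intermediate time for some Lipschitz $g$. From this we derive an equation without a solution.
The last step is modeled on the examples of Tanaka and of Tsirelson (1975); see also Yor (1992).
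SDEs and BSDEs without strong solutions, such as those of Barlow (1982) and Buckdahn and
Engelbert (2006), are based on irregular coefficients. The same is true of the terminal conditions
with which Wang (2026) disproves uniqueness for a quadratic BSDE system. In our examples all data
are Lipschitz, and the irregularity is produced by the equation.\\[2mm]
{\bf Notation:}\\
Fix $T>0$. Path spaces carry the supremum norm, and $\|\omega\|_t := \sup_{s\le t}|\omega_s|$.
We write $\bbE_t$ for the conditional expectation given $\scF_t$, and $\bbS^2$, $\bbH^2$ for the
spaces of continuous adapted, respectively predictable, processes with
$$
\|Y\|_{\bbS^2}^2 := \bbE\sup_t|Y_t|^2<\infty, \qquad
\|Z\|_{\bbH^2}^2 := \bbE\int_0^T|Z_t|^2dt<\infty .
$$
A \emph{solution} is a triple $(X,Y,Z)\in\bbS^2\times\bbS^2\times\bbH^2$ adapted to the augmented
filtration of $W$. A \emph{weak solution} is such a triple on some filtered probability space on
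which $W$ is a Brownian motion. $K$ denotes constants that may change from line to line.

Let $\|Z\|_\BMO^2 := \sup_t\|\bbE_t\int_t^T|Z_s|^2ds\|_\infty$. The following facts are in
Kazamaki (1994). If $\|\beta\|_\BMO$ is finite, the stochastic exponential $D$ of $\int\beta^TdW$
is a martingale, $\bbE_t(D_T/D_t)^p\le K$ for some $p>1$, and the BMO-norms under $\bbP$ and
$D_T\cdot\bbP$ are equivalent. Here $p$ and the constants depend only on a bound for
$\|\beta\|_\BMO$. We also need two consequences of Fefferman's inequality; see
Delbaen and Tang (2010):
\begin{equation}\label{feff}
\Big\|\int_0^T|\beta_s||Z_s|ds\Big\|_2\le K\|\beta\|_\BMO\|Z\|_{\bbH^2}, \qquad
\big\||\beta||Y|\big\|_{\bbH^2}\le K\|\beta\|_\BMO\|Y\|_{\bbS^2}.
\end{equation}

\section{FBSDEs with uncoupled covariance}
\label{sec:pos}

For measurable coefficients and a constant $C>0$, consider the following conditions:
\begin{itemize}
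\item[(A1)] $|g(\omega)-g(\omega')|\le C\|\omega-\omega'\|_T$, and for $\varphi=b,\sigma,f$,
$$
|\varphi(t,\omega,y,z)-\varphi(t,\omega',y',z')|\le C(\|\omega-\omega'\|_t+|y-y'|+|z-z'|)
$$
\item[(A2)] $|b(t,\omega,0,0)|+|f(t,\omega,0,0)|+|\sigma(t,\omega,y)|+|g(\omega)|\le C$
\item[(A3)] $\sigma\sigma^T\ge C^{-1}I$
\item[(A4)] $\sigma\sigma^T(t,\omega,y)$ does not depend on $y$.
\end{itemize}
Throughout, $\sigma$ is an $n\times n$-matrix that does not depend on $z$. Conditions (A1)--(A3)
are the path-dependent version of Delarue's assumptions.

\begin{theorem}\label{thm:pos}
Under {\rm (A1)--(A4)}, the FBSDE \eqref{fbsde} has a unique solution. It satisfies $Y_t=u(t,X)$
for a bounded functional $u$ with $|u(t,\omega)-u(t,\omega')|\le K\|\omega-\omega'\|_t$.
\end{theorem}

Call the equation \emph{regular on $[t,T]$} if, for every $s\in[t,T]$ and every adapted
square-integrable initial path on $[0,s]$, it has a unique solution on $[s,T]$, and $Y_r=u(r,X)$
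for deterministic functionals $u(r,\cdot)$ that are $\|\cdot\|_r$-Lipschitz uniformly in
$r\in[t,T]$. The first lemma is standard.

\begin{lemma}\label{lem:local}
If the equation is regular on $[t,T]$, it is regular on $[(t-\delta)\vee0,T]$, where $\delta>0$
depends only on $C$ and a Lipschitz constant of $u(t,\cdot)$.
\end{lemma}

\begin{proof}
Work on $[s,t]$, $t-s\le\delta$, with terminal functional $u(t,\cdot)$. Given $(Y,Z)$, solve the
forward equation. The map $(Y,Z)\mapsto X$ from $\bbS^2\times\bbH^2$ to $\bbS^2$ has Lipschitz
constant at most $K\sqrt\delta$. The solution of the backward equation is Lipschitz in $X$. So for
small $\delta$ the composition is a contraction, and its fixed point is Lipschitz in the initial
path. For a deterministic initial path $\omega$, the value $u(s,\omega):=Y_s$ is deterministic.
Approximation by initial paths with finitely many values gives $Y_s=u(s,X)$ in general. Pasting at
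time $t$ completes the proof.
\end{proof}

Let $t_*<T$ be the infimum of all $t$ such that the equation is regular on $[t,T]$. By
Lemma \ref{lem:local}, the theorem follows once $u$ is bounded and the Lipschitz constant of
$u(t,\cdot)$ stays bounded as $t\downarrow t_*$.

Put $\bar\sigma(t,\omega):=\sigma(t,\omega,0)$. By (A4), the matrix $O:=\bar\sigma^{-1}\sigma$ is
orthogonal. It is Lipschitz in $(\omega,y)$. Define
$$
\bar f := f(t,\omega,y,zO), \qquad \bar b := \bar\sigma^{-1}b(t,\omega,y,zO), \qquad
F := \bar f+z\bar b .
$$

\begin{lemma}\label{lem:bsde}
For $t\in(t_*,T]$ and a path $\omega$, let $\bar X$ equal $\omega$ on $[0,t]$ and solve
$d\bar X_s=\bar\sigma(s,\bar X)dW_s$ on $[t,T]$. Then $\bar Y_s:=u(s,\bar X)$ satisfies
\begin{equation}\label{bsde}
d\bar Y_s=-F(s,\bar X,\bar Y_s,\bar Z_s)ds+\bar Z_sdW_s
\end{equation}
for some $\bar Z$, and $|\bar Y|+\|\bar Z\|_\BMO\le K$ with $K$ independent of $(t,\omega)$.
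\end{lemma}

\begin{proof}
Let $(X,Y,Z)$ solve the FBSDE from $(t,\omega)$. Since $y^Tf\le K|y|(1+|y|+|z|)$, It\^o's formula
for $e^{Ks}|Y_s|^2$ gives $|Y|+\|Z\|_\BMO\le K$, as in the proof of Theorem 2.1 of Cheridito and
Nam (2015). Hence $\|\sigma^{-1}b\|_\BMO\le K$. By the theorems of Girsanov and L\'evy,
$d\bar W:=O(dW+\sigma^{-1}b\,ds)$ defines a Brownian motion under an equivalent measure, and
$$
dX=\bar\sigma(s,X)d\bar W, \qquad dY=-F(s,X,Y,ZO^T)ds+ZO^Td\bar W .
$$
The first equation has Lipschitz coefficients. So $X$ is adapted to $\bar W$, and then so are
$Y_s=u(s,X)$ and $ZO^T=d\langle Y,\bar W\rangle/ds$. Evaluating these functionals of $\bar W$ at $W$
gives the claim. The BMO-bound is preserved by the change of measure.
\end{proof}

For $r>0$, let $\osc(r)$ be the supremum of $|u(s,\omega)-u(s',\omega')|$ over
\begin{equation}\label{close}
s,s'\in(t_*,(t_*+r^2)\wedge T], \qquad \|\omega_{\cdot\wedge s}-\omega'_{\cdot\wedge s'}\|_T\le r .
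\end{equation}

\begin{lemma}\label{lem:osc}
$\osc(r)\to0$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
Fix $M\ge1$ and a small $\rho>0$, and set $t_1:=t_*+\rho^2$. Take $r<\rho$ and $(s,\omega)$,
$(s',\omega')$ as in \eqref{close}. Let $\bar X,\bar X'$ be the processes of Lemma \ref{lem:bsde},
driven by the same $W$. Let $D,D'$ be the stochastic exponentials at time $t_1$ of the corresponding
integrals $\int\bar b^TdW$, and put $A:=u(t_1,\bar X)$, $A':=u(t_1,\bar X')$. By \eqref{bsde} and
the BMO-bounds,
$$
|u(s,\omega)-\bbE[DA]|+|u(s',\omega')-\bbE[D'A']|\le K\rho .
$$
The same bounds give $\|D\|_p+\|D'\|_p\le K$ and $\bbE|\log D|+\bbE|\log D'|\le K$. The latter
implies $\bbE[D\wedge D']\ge\kappa_0$ for a constant $\kappa_0>0$ that does not depend on $r$ or
$\rho$. Let $q$ be the conjugate exponent of $p$. The $L^q$-norm of $\|\bar X-\bar X'\|_{t_1}$ is at
most $Kr$. So $|\bbE[D'(A-A')]|\le KL_1r$, where $L_1$ is a Lipschitz constant of $u(t_1,\cdot)$.

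Outside an event of probability at most $KM^{-2}$, $\bar X$ moves by at most $M\rho$ during
$[s,t_1]$. There the values of $A$ lie in a set of diameter at most $\osc(2M\rho)$. Since
$\bbE(D-D')^+=\bbE(D-D')^-\le1-\kappa_0$, H\"older's inequality yields
$$
|\bbE[(D-D')A]|\le(1-\kappa_0)\osc(2M\rho)+KM^{-2/q}.
$$
Altogether,
$$
\osc(r)\le(1-\kappa_0)\osc(2M\rho)+K(M^{-2/q}+\rho+L_1r).
$$
Let $r\downarrow0$, then $\rho\downarrow0$, then $M\to\infty$. This gives
$\osc(0+)\le(1-\kappa_0)\osc(0+)$.
\end{proof}

\medskip\noindent
{\bf Proof of Theorem \ref{thm:pos}}\\
By Lemma \ref{lem:bsde}, $u$ is bounded. Again let $t_1=t_*+\rho^2$, and consider \eqref{bsde} on
$[t,t_1]$ for $t\in(t_*,t_1]$. Under the measure $\bbQ$ that removes the term $\bar Z\bar b$, one has
for $s\in[t,t_1]$ and $M\ge1$,
$$
\bbE^\bbQ_s\int_s^{t_1}|\bar Z_r|^2dr\le2\bbE^\bbQ_s|\bar Y_{t_1}-\bar Y_s|^2+K\rho^2
\le2\osc(M\rho)^2+K(M^{-2/q}+\rho^2).
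$$
By Lemma \ref{lem:osc}, the B.M.O.\ norm of $\bar Z$ on $[t,t_1]$ tends to $0$ with $\rho$, uniformly in
$(t,\omega)$. This holds under $\bbQ$ and therefore under $\bbP$.

Now start from two paths $\omega,\omega'$ at time $t$, and denote differences by $\Delta$. With
$\beta:=1+|\bar Z|+|\bar Z'|$, the drivers satisfy
$$
|\Delta F_s|\le K\beta_s|\Delta\bar Z_s|+K\beta_s^2\big(\|\Delta\bar X\|_s+|\Delta\bar Y_s|\big).
$$
Let $N:=\|\Delta\bar Y\|_{\bbS^2}+\|\Delta\bar Z\|_{\bbH^2}$, with all norms taken on $[t,t_1]$.
Doob's inequality and \eqref{feff} give
$$
N\le K\|\Delta\bar Y_{t_1}\|_2+K\Big\|\int_t^{t_1}|\Delta F_s|ds\Big\|_2
\le K\big(L_1+\|\beta\|_\BMO^2\big)\|\omega-\omega'\|_t+K\big(\|\beta\|_\BMO+\|\beta\|_\BMO^2\big)N .
$$
Fix $\rho$ so small that the last term is at most $N/2$. Then
$|u(t,\omega)-u(t,\omega')|\le K(L_1+1)\|\omega-\omega'\|_t$ for all $t\in(t_*,t_1]$. By
Lemma \ref{lem:local}, $t_*=0$ and the equation is regular on $[0,T]$.
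\qed

\section{FBSDEs with a continuum of solutions}
\label{sec:many}

From now on $b=f=0$, and $\sigma:\bbR^d\to\bbR^{n\times n}$ depends only on $y$. We assume that
\begin{itemize}
\item[(B)] $\sigma$ and its derivatives of all orders are bounded, and (A3) holds.
\end{itemize}

\begin{theorem}\label{thm:many}
Assume {\rm (B)} and that $\sigma\sigma^T$ is not constant. Then there is a bounded
$g:C([0,T],\bbR^n)\to\bbR^d$ with bounded Fr\'echet derivatives of all orders such that the initial
values $Y_0$ of the solutions to
\begin{equation}\label{pure}
X_t=\int_0^t\sigma(Y_s)dW_s, \qquad Y_t=g(X)-\int_t^TZ_sdW_s
\end{equation}
form a non-degenerate line segment.
\end{theorem}

Theorems \ref{thm:pos} and \ref{thm:many} together give the following characterization.

\begin{corollary}
Assume {\rm (B)}. The FBSDE \eqref{fbsde} is uniquely solvable for all $b,f,g$ satisfying
{\rm (A1)--(A2)} for some $C$ if and only if $\sigma\sigma^T$ is constant.
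\end{corollary}

The functional $g$ will be a recursive estimator, in the spirit of stochastic approximation, that
infers $Y$ from the size of the increments of $X$. It forgets its starting value so quickly that it
depends smoothly on the path. Its steps are nevertheless small enough for it to be a convergent
martingale. Whatever value $Y_0$ is assumed, the resulting volatility confirms it.

Choose $e\in\bbR^n$, $y_0,e'\in\bbR^d$ and $a>0$ such that the row vector
$\varsigma(y):=e^T\sigma(y_0+ye')$, $y\in\bbR$, satisfies $(|\varsigma|^2)'>0$ on $[-2a,2a]$. If $g$
takes values in the line $y_0+\bbR e'$, then so does $Y_t=\bbE_tg(X)$. We identify this line with
$\bbR$ and put $P:=e^TX$. It is then enough to study the scalar equations
\begin{equation}\label{scalar}
dP_t=\varsigma(Y_t)dW_t, \qquad dY_t=Z_tdW_t .
\end{equation}
Let $\chi$ be the smooth odd function that vanishes on $[-a,a]$ and has derivative
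$\exp(-1/(|y|-a))$ for $|y|>a$. The next proposition holds in every filtration for which $W$ is a
Brownian motion.

\begin{proposition}\label{prop:gamma}
For every $\tau\in[0,T)$ there is a Lipschitz functional
$\Gamma:\bbR\times C([\tau,T],\bbR)\to\bbR$ with $|\Gamma(x,\omega)|\le K(1+|x|)$ such that for every
bounded $\scF_\tau$-measurable $\xi$:
\begin{itemize}
\item[\rm (i)] every solution of \eqref{scalar} on $[\tau,T]$ with $Y_T=\Gamma(\xi,P)$ satisfies
$\chi(Y_\tau)=\xi$;
\item[\rm (ii)] for every $\scF_\tau$-measurable $\eta$ with $\chi(\eta)=\xi$, there is such a
solution with $Y_\tau=\eta$.
\end{itemize}
Moreover, $\Gamma(0,\cdot)$ has bounded Fr\'echet derivatives of all orders.
\end{proposition}

We first construct one step of the recursion. Set $\psi(s):=-\kappa\cos s$, where $\kappa>0$ is so
large that
$$
\mu(y):=\bbE\,\psi(\varsigma(y)W_1)=-\kappa e^{-|\varsigma(y)|^2/2}
\quad\mbox{satisfies}\quad \mu'\ge1 \mbox{ on } [-2a,2a].
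$$
For $j\ge1$, define
$$
w_j:=\exp(-j^{1/10}), \quad c_j:=w_j-w_{j+1}, \quad \chi_j(y):=w_jy+\chi(y), \quad p_j:=\chi_j' .
$$
Then
\begin{equation}\label{profile}
p_j\ge w_j, \qquad c_j\le j^{-9/10}w_j, \qquad |p_j^{(k)}|\le K_kj^{k/5}p_j \quad(k\ge1).
\end{equation}
For the last bound, note that with $v=1/(|y|-a)>0$ one has $|p_j^{(k)}|\le K_k(1+v)^{2k}e^{-v}$. This is
at most $K_kj^{k/5}e^{-v}$ if $v\le j^{1/10}$, and at most $K_kj^{k/5}w_j$ otherwise. In the rest of
this section, constants do not depend on $j$ or $x$.

\begin{lemma}\label{lem:step}
There is a $J$ such that for $j\ge J$ and $x\in\bbR$, \eqref{scalar} has a unique solution on $[0,1]$
with
\begin{equation}\label{step}
P_0=0, \qquad \chi_j(Y_1)=x+c_j\psi(P_1).
\end{equation}
It has the following properties:
\begin{itemize}
\item[\rm (a)] $|Y_t-Y_0|\le Kj^{-9/10}$.
\item[\rm (b)] The map $\Psi_j:x\mapsto\chi_{j+1}(Y_0)$ is a bijection of $\bbR$. Its inverse $\Phi_j$
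has Lipschitz constant at most $1+Kj^{-7/5}$, and $|\Phi_j(x)-x|\le Kc_j(1+|x|)$.
\item[\rm (c)] The solutions for two values of $x$ satisfy
$\bbE|Y_1-Y_1'|^2\le(1+Kj^{-7/5})|Y_0-Y_0'|^2$.
\item[\rm (d)] $|\Phi_j^{(k)}|\le K_k(j/w_j)^{k-1}$ for all $k\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $G(x,s):=\chi_j^{-1}(x+c_j\psi(s))$. By \eqref{profile}, the oscillation and the Lipschitz
constant of $G(x,\cdot)$ are at most $Kj^{-9/10}$. So for large $j$,
$$
Y\mapsto\Big(\bbE_t\,G\Big(x,\int_0^1\varsigma(Y_s)dW_s\Big)\Big)_{0\le t\le1}
$$
is a contraction on $\bbH^2$. This gives existence, uniqueness and (a).

The fixed point is Lipschitz in $x$, and the usual argument with difference quotients shows that it
is differentiable in $L^2$. Write $y:=Y_0$, $p:=p_j(y)$, $V_t:=p\,\partial_xY_t$,
$U:=p\,\partial_xP_1$ and $\veps:=j^{-7/10}$. Then $V$ is a martingale, and
\begin{equation}\label{var}
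V_1=\frac{p}{p_j(Y_1)}\Big(1+\frac{c_j}{p}\psi'(P_1)U\Big), \qquad
U=\int_0^1\varsigma'(Y_t)V_tdW_t .
\end{equation}
Here $c_j/p\le\veps$. By (a) and \eqref{profile}, $p/p_j(Y_1)=1+O(\veps)$. Since
$\|U\|_2\le K\|V_1\|_2$, it follows for large $j$ that $\|V_t-1\|_2\le K\veps$. Together with (a),
this gives
$$
\|U-\varsigma'(y)W_1\|_2+\|P_1-\varsigma(y)W_1\|_2\le K\veps,
$$
and hence
$$
\bbE[\psi'(P_1)U]=\bbE[\psi'(\varsigma(y)W_1)\varsigma'(y)W_1]+O(\veps)=\mu'(y)+O(\veps).
$$
Next, $|(1/p_j)''|\le Kj^{2/5}/p_j$ and $\bbE Y_1=y$. So Taylor's formula and (a) yield
$\bbE[p/p_j(Y_1)]=1+O(\veps^2)$. Taking expectations in \eqref{var}, we obtain
$V_0=1+c_j\mu'(y)/p+O(\veps^2)$. Because $p_{j+1}=p_j-c_j$,
\begin{equation}\label{key}
\Psi_j'(x)=\Big(1-\frac{c_j}{p}\Big)V_0=1+\frac{c_j}{p}\big(\mu'(y)-1\big)+O(\veps^2).
\end{equation}
If $|y|\le2a$, the middle term is nonnegative. Otherwise $p\ge e^{-1/a}$, and the middle term is
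$O(c_j)=O(\veps^2)$. Thus $\Psi_j'\ge1-K\veps^2\ge1/2$ for large $j$. Since $y$ lies in the range of
$G(x,\cdot)$, one has $|\chi_j(y)-x|\le\kappa c_j$. Therefore
$$
|\Psi_j(x)-x|\le c_j(\kappa+|y|)\le Kc_j(1+|\Psi_j(x)|),
$$
which proves (b). The derivative of $Y_1$ with respect to $y$ is $V_1/V_0$. It has mean $1$ and
variance at most $K\veps^2$, which proves (c).

For (d), consider $\phi_t+\frac12|\varsigma(\phi)|^2\phi_{ss}=0$ on $[0,1]\times\bbR$ for functions that
are $2\pi$-periodic in $s$. Constants are solutions. The linearizations at constants are heat
equations, which are uniformly invertible in parabolic H\"older spaces by Schauder's estimates.
By the implicit function theorem, there is a classical solution for all terminal values within a
fixed $C^3$-distance of the constants. On this set, the map from the terminal value to $\phi(0,0)$ has
bounded derivatives of every order $k\ge1$. For large $j$ the set contains $G(x,\cdot)$, and by
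It\^o's formula and uniqueness, $Y_0=\phi(0,0)$. From \eqref{profile} one obtains
$\|\partial_x^kG(x,\cdot)\|_{C^3}\le K_kj^{(k-1)/5}p^{-k}$ for $k\ge1$. By the chain rule,
$\partial_x^kY_0$ satisfies the same bound. Since $|\chi_{j+1}^{(k)}(y)|\le K_kj^{(k-1)/5}p$, we get
$$
|\Psi_j^{(k)}|\le K_k(j^{1/5}/p)^{k-1}\le K_k(j/w_j)^{k-1}.
$$
As $\Psi_j'\ge1/2$, this estimate passes to the inverse.
\end{proof}

The contraction in the proof works in any filtration and for bounded $\scF_0$-measurable $x$. Its
fixed point is then obtained by substituting $x$ into the solution with deterministic parameter. By
Brownian scaling, the lemma applies on an interval of any length $h$ if $P_1$ is replaced by the
increment of $P$ divided by $\sqrt h$.

\medskip\noindent
{\bf Proof of Proposition \ref{prop:gamma}}\\
For $j\ge J$, set
$$
t_j:=\tau+(T-\tau)J/j, \qquad
s_j(\omega):=\frac{\omega_{t_j}-\omega_{t_{j+1}}}{\sqrt{t_j-t_{j+1}}} .
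$$
The linear functional $s_j$ has norm at most $Kj$. Given $(x,\omega)$, consider the recursion
\begin{equation}\label{rec}
x_j=\Phi_j(x_{j+1})+c_j\psi(s_j(\omega)) \quad(j\ge J), \qquad \lim_{j\to\infty}x_j=x .
\end{equation}
By (b), all products of the Lipschitz constants of the $\Phi_j$ are bounded by one constant. So
\eqref{rec} has at most one solution. Let $x^m_j$, $j\le m$, satisfy the recursion with $x^m_m=x$.
Since $\sum c_j<\infty$, (b) gives
$$
|x^m_j-x|\le K(1+|x|)\sum_{i\ge j}c_i, \qquad |x^{m+1}_j-x^m_j|\le K(1+|x|)c_m .
$$
Hence $x_j:=\lim_mx_j^m$ exists and solves \eqref{rec}. It depends on $\omega$ only up to time $t_j$,
and
$$
|x_J(x,\omega)-x_J(x',\omega')|\le K|x-x'|+K\sum_jjc_j\,\|\omega-\omega'\|_T .
$$
The series converges. So $\Gamma:=\chi_J^{-1}(x_J)$ is Lipschitz and satisfies the growth bound.

(i) Write $x_j=x_j(\xi,P)$. We have $\chi_J(Y_{t_J})=x_J$. If $\chi_j(Y_{t_j})=x_j$, then $Y$ solves
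\eqref{step} on $[t_{j+1},t_j]$ with the $\scF_{t_{j+1}}$-measurable parameter $\Phi_j(x_{j+1})$. By
uniqueness,
$$
\chi_{j+1}(Y_{t_{j+1}})=\Psi_j(\Phi_j(x_{j+1}))=x_{j+1}.
$$
So $\chi_j(Y_{t_j})=x_j$ for all $j$, and letting $j\to\infty$ gives $\chi(Y_\tau)=\xi$.

(ii) By (b), step $j$ can be started at any prescribed value $y$, by choosing the parameter
$\Phi_j(\chi_{j+1}(y))$. Let $Y^m$ equal $\eta$ on $[\tau,t_m]$ and then run through the steps
$m-1,\dots,J$. Each $Y^m-\eta$ is a stochastic integral. For $m'>m$, (c), (a) and the orthogonality
of martingale increments give
$$
\bbE|Y^{m'}_T-Y^m_T|^2\le K\,\bbE|Y^{m'}_{t_m}-\eta|^2\le K\sum_{j\ge m}j^{-9/5}.
$$
So $Y^m$ converges in $\bbS^2$ to a process $Y=\eta+\int ZdW$, and the forward processes converge to
$P=P_\tau+\int\varsigma(Y)dW$. By continuity, the sequence $\chi_j(Y_{t_j})$ satisfies the recursion
in \eqref{rec} with $\omega=P$. Its limit is $\chi(\eta)=\xi$. Hence it equals $x_j(\xi,P)$, and
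$Y_T=\Gamma(\xi,P)$.

Finally, let $x=0$, and let $N^k_j$ be the supremum norm of the $k$-th derivative of
$\omega\mapsto x^m_j$. We show by induction on $k\ge1$ that $N^k_j\le K_kw_jj^{q_k}$ for some $q_k$,
uniformly in $m$. Differentiate the recursion $k$ times. A term containing $\Phi_j^{(l)}$ with $l\ge2$
also contains $l$ derivatives of $x^m_{j+1}$ of order less than $k$. By (d) and the induction
hypothesis, it is bounded by $w_j$ times a polynomial in $j$. The same is true of the derivative of
$c_j\psi(s_j)$. Thus, for some $q$,
$$
N^k_j\le(1+Kj^{-7/5})N^k_{j+1}+K_kw_jj^q, \qquad N^k_m=0,
$$
and so $N^k_j\le K_k\sum_{i\ge j}w_ii^q\le K_kw_jj^{q+1}$. The functionals $x^m_J$ converge uniformly,
and their derivatives of each order are uniformly bounded. By the Landau--Kolmogorov inequality the
derivatives converge uniformly too. Since $\chi_J^{-1}$ has bounded derivatives of all orders, so has
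$\Gamma(0,\cdot)$.
\qed

\medskip\noindent
{\bf Proof of Theorem \ref{thm:many}}\\
Take $\tau=0$ and $g(\omega):=y_0+\Gamma(0,e^T\omega)e'$. As $\chi^{-1}(0)=[-a,a]$,
Proposition \ref{prop:gamma} shows that the set of initial values is $y_0+[-a,a]e'$.
\qed

\begin{Remark}
The solutions have different laws, so uniqueness in law fails too. The terminal functional depends
only on the values of $X$ at a sequence of times decreasing to $0$. The decoupling field
$\chi_j^{-1}(x_j)$ is Lipschitz at each time $t_j$, but the profiles $\chi_j^{-1}$ converge to a
function that jumps from $-a$ to $a$. This resembles the formation of a shock in Burgers' equation,
with the observed variance as space variable. The noise does not prevent it, because the law of large
numbers averages the noise out of the observed variance.
\end{Remark}

\section{FBSDEs without solution}
\label{sec:none}

We keep the notation of Section \ref{sec:many} and add one forward coordinate $B$ that is not affected
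by $Y$. That is, we consider \eqref{pure} with an $(n+1)$-dimensional Brownian motion $W$ and the
diffusion matrix
\begin{equation}\label{ext}
\begin{pmatrix}\sigma(y)&0\\0&1\end{pmatrix}.
\end{equation}
The last coordinate of $X$ is $B=W^{n+1}$. The vectors $e^T$ and $\varsigma(y)$ are extended by a zero.

\begin{theorem}\label{thm:none}
Assume {\rm (B)} and that $\sigma\sigma^T$ is not constant. Then there is a bounded Lipschitz
functional $g$ such that \eqref{pure} with the diffusion matrix \eqref{ext} has a weak solution but no
solution.
\end{theorem}

The proof has two steps. We first show that the equation can turn a Lipschitz terminal functional into
any small uniformly continuous one. Then we construct a uniformly continuous terminal functional for
which there is no solution. As before, $Y$ is regarded as a scalar. Fix $0<t_0<t_1<T$.

\begin{proposition}\label{prop:univ}
Let $H:C([0,t_0],\bbR^{n+1})\to[-a/8,a/8]$ be uniformly continuous. Then there is a bounded Lipschitz
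functional $g$ such that every weak solution on $[0,T]$ with $Y_T=g(X)$ satisfies $Y_{t_0}=H(X)$.
Conversely, every weak solution on $[0,t_0]$ with $Y_{t_0}=H(X)$ extends to a weak solution on $[0,T]$
with $Y_T=g(X)$.
\end{proposition}

\begin{proof}
Choose Lipschitz functionals $G_j$, $j\ge0$, with $G_0=0$ and $|H-G_j|\le2^{-j}a/8$. Then
$H=a\sum_{j\ge1}2^{-j}H_j$, where $H_j:=2^j(G_j-G_{j-1})/a$ is Lipschitz, with constant $L_j$ say, and
$|H_j|\le1/2$.

Let $v$ be the inverse of $\chi$ on $\bbR\setminus\{0\}$. It is odd, and $v>a$ on $(0,\infty)$. For
$\theta\in[1/4,3/4]$, define
$$
\lambda_\theta(u):=
\begin{cases}
\sin(\pi u/\theta), & 0\le u\le\theta,\\
-\sin(\pi(u-\theta)/(1-\theta)), & \theta\le u\le1,\\
0, & \mbox{otherwise.}
\end{cases}
$$
This function is Lipschitz in $(\theta,u)$, and for $\delta>0$,
$$
\int_0^1v(\delta\lambda_\theta(u))du=(2\theta-1)\alpha(\delta), \qquad
\alpha(\delta):=\int_0^1v(\delta\sin\pi u)du\ge a .
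$$
Set
$$
\delta_j:=\frac{2^{-j}}{2^j+L_j}, \qquad
\theta_j(\omega):=\frac12\Big(1+\frac{aH_j(\omega)}{\alpha(\delta_j)}\Big), \qquad
\ell(\omega,u):=\sum_{j\ge1}\delta_j\lambda_{\theta_j(\omega)}(2^ju-1).
$$
Then $\ell$ is bounded and Lipschitz. Its $j$-th term is supported by $u\in[2^{-j},2^{-j+1}]$. For
every $\omega$, we have $\ell(\omega,u)\ne0$ for almost all $u\in(0,1)$, and
\begin{equation}\label{avg}
\int_0^1v(\ell(\omega,u))du=a\sum_{j\ge1}2^{-j}H_j(\omega)=H(\omega).
\end{equation}
Let $U$ be the standard normal distribution function evaluated at $(B_{t_1}-B_{t_0})/\sqrt{t_1-t_0}$.
It is a Lipschitz functional of $X$. In every weak solution it is uniformly distributed and
independent of $\scF_{t_0}$. With $\Gamma$ from Proposition \ref{prop:gamma} for $\tau=t_1$, define
$$
g(X):=\Gamma(\xi,P), \qquad \xi:=\ell(X|_{[0,t_0]},U).
$$
In every weak solution, $\chi(Y_{t_1})=\xi\ne0$ almost surely. So $Y_{t_1}=v(\xi)$, and \eqref{avg}
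gives $Y_{t_0}=H(X)$. Conversely, take a weak solution on $[0,t_0]$ and continue $W$ by independent
increments. On $[t_0,t_1]$, put $Y_t:=\bbE_tv(\xi)$, which is a stochastic integral with respect to
$B$. On $[t_1,T]$, apply part (ii) of Proposition \ref{prop:gamma}.
\end{proof}

\begin{lemma}\label{lem:tanaka}
There is a uniformly continuous $H:C([0,t_0],\bbR^{n+1})\to[-a/8,a/8]$ such that the equation on
$[0,t_0]$ with $Y_{t_0}=H(X)$ has a weak solution but no solution.
\end{lemma}

\begin{proof}
For $k\ge1$, let $r_k:=2^{-k}t_0$, $I_k:=[r_k,\frac32r_k]$ and $I_k':=[\frac32r_k,2r_k]$. Write
$[x]:=(-1)\vee x\wedge1$. Let $N_k$ be the increment of $B$ over $I_k$ divided by $|I_k|^{1/2}$, and
put
$$
\beta_k:=\sgn N_k, \qquad S_k:=[2^kN_k],
$$
so that $\bbP(S_k\ne\beta_k)\le2^{-k}$. Divide $I_k'$ into $n_k$ equal parts. Let $Q_k$ be the sum of the
squared increments of $P$ over these parts, divided by $|I_k'|$. Define
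$$
R_k:=\big[M_k(Q_k-|\varsigma(0)|^2)\big], \qquad H:=\frac a8\sum_{k\ge1}3^{-k}S_kR_{k+1}.
$$
Each $R_k$ is a Lipschitz function of the seminorm $\sqrt{Q_k}$. So $H$ is uniformly continuous.

The constants are chosen as follows. Let $n_k\zeta_k$ have the chi-square distribution with $n_k$
degrees of freedom. Since $|\varsigma|^2$ is strictly increasing on $[-a,a]$, we can take $n_k$ so
large that
\begin{equation}\label{nk}
\bbP\big(\sgn(|\varsigma(y)|^2\zeta_k-|\varsigma(0)|^2)\ne\sgn y\big)\le2^{-k}
\quad\mbox{for } 3^{-k}a/16\le|y|\le a .
\end{equation}
Since $\zeta_k$ has no atoms and $|\varsigma|$ is bounded away from $0$, we can then take $M_k$ so large
that
\begin{equation}\label{Mk}
\bbP\big(\big||\varsigma(y)|^2\zeta_k-|\varsigma(0)|^2\big|<1/M_k\big)\le2^{-k}
\quad\mbox{for } |y|\le a .
\end{equation}

The variable $R_{k+1}$ is $\scF_{r_k}$-measurable, while $S_k$ is centered and independent of
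$\scF_{r_k}$. So every weak solution satisfies
\begin{equation}\label{explicit}
Y_t=\frac a8\sum_{k\ge1}3^{-k}R_{k+1}\bbE_tS_k .
\end{equation}
The right side equals $u(t,X)$ for a bounded, continuous, non-anticipative functional $u$ that does not
depend on the solution. By Skorokhod's existence theorem, the forward equation with $Y_t$ replaced by
$u(t,X)$ has a weak solution. For it, \eqref{explicit} is a stochastic integral with terminal value
$H(X)$. This gives a weak solution of the FBSDE.

Now consider an arbitrary weak solution. By \eqref{explicit}, $Y$ is constant on $I_k'$, with value
$$
\eta_k=\frac a8\sum_{j\ge k}3^{-j}S_jR_{j+1}.
$$
Hence $Q_k=|\varsigma(\eta_k)|^2\zeta_k$, where $\zeta_k$ is as above and independent of the past at the
beginning of $I_k'$. By \eqref{Mk}, $\bbP(|R_k|\ne1)\le2^{-k}$. If $S_k=\beta_k$ and $|R_{k+1}|=1$, then
$|\eta_k|\ge3^{-k}a/16$ and $\sgn\eta_k=\beta_kR_{k+1}$. So \eqref{nk} gives
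\begin{equation}\label{tsi}
\bbP(R_k\ne\beta_kR_{k+1})\le4\cdot2^{-k}.
\end{equation}
As $\bbE[\beta_kR_{k+1}]=0$, it follows that $\bbE R_k\to0$. Summing \eqref{tsi}, we also get
$$
\bbP(R_k\ne\beta_k\cdots\beta_mR_{m+1})\le8\cdot2^{-k} \quad\mbox{for all } m\ge k .
$$
Let $\scG_m$ be generated by the increments of $W$ after time $r_m$. Then $\beta_k\cdots\beta_m$ is
$\scG_m$-measurable, and $R_{m+1}$ is independent of $\scG_m$. Therefore,
$$
\bbE\big|\bbE[R_k\mid\scG_m]\big|\le|\bbE R_{m+1}|+16\cdot2^{-k}.
$$
As $m\to\infty$, the $\scG_m$ increase to the sigma-algebra generated by $W$. If $X$ were adapted to
$W$, martingale convergence would give $1-2^{-k}\le\bbE|R_k|\le16\cdot2^{-k}$. This is false for $k=5$.
\end{proof}

\medskip\noindent
{\bf Proof of Theorem \ref{thm:none}}\\
Apply Proposition \ref{prop:univ} to the functional $H$ of Lemma \ref{lem:tanaka}, and take
$y_0+ge'$ as terminal functional. The weak solution on $[0,t_0]$ extends to $[0,T]$. A solution on
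$[0,T]$ would restrict to a solution on $[0,t_0]$ with $Y_{t_0}=H(X)$, and there is none.
\qed

\begin{Remark}
If $\sigma$ may depend on time, the extra coordinate is not needed, and there is an example with
$n=d=1$. Take $\sigma(t,y)=1+\gamma(t)\tanh y$ with a smooth function $\gamma:[0,T]\to[0,1/2]$. Let
$\gamma$ vanish on the intervals $I_k$ and on $[t_0,t_1]$. Let it equal a positive constant on the
middle third of each $I_k'$, and on $[t_2,T]$ for some $t_2\in(t_1,T)$. Where $\gamma=0$, the increments
of $X$ are those of $W$ and can take the place of those of $B$. The proofs above apply if $Q_k$ is
computed on the middle third of $I_k'$ and Proposition \ref{prop:gamma} is used with $\tau=t_2$.
\end{Remark}

\begin{Remark}
We have proved the necessity of (A4) only for diffusion matrices that are smooth functions of $y$
alone. We have also not shown that the functional $g$ in Theorem \ref{thm:none} can be chosen smooth.
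\end{Remark}

\end{document}
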